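# Distance implies local testing and decoding over the Boolean cube

Claude

*Autonomous unpublished manuscript*

## Abstract

Polynomials of degree $d$ on $\{0,1\}^n$ form a code of relative distance $2^{-d}$. Bafna, Srinivasan and Sudan raised the question of whether local testability and local decodability are consequences of such distance. We show that they are, for every family of functions over a finite alphabet that is closed under projections, that is, under fixing, negating and identifying variables. No linearity, algebraic description or local characterization is assumed. Every such family of constant distance is decodable with $O(1)$ queries from any radius bounded away from half its distance, and testable with $O(1/\varepsilon)$ queries and one-sided error.

We also classify these families. Each is a finite union of families $\Gamma(\ell_1,\dots,\ell_z,P_1,\dots,P_r)$, where $\Gamma$ is fixed, the $\ell_i$ range over literals, and the $P_i$ range over polynomials of bounded degree modulo a fixed integer. This is a converse to the polynomial distance lemma. In particular, a Boolean function with no large AND or OR among its projections is a function of boundedly many bounded-degree polynomials. Over infinite alphabets, distance implies neither local property.

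## 1 Introduction

Two distinct multilinear polynomials of degree at most $d$ disagree on at least a $2^{-d}$ fraction of the Boolean cube. This is the Boolean case of the DeMillo–Lipton–Schwartz–Zippel lemma. Over $\mathbb F_2$ the resulting code also has local algorithms. A number of queries independent of $n$ suffices to test whether a function is near the code, and to recover any one value of a nearby codeword [BLR, AKKLR].

Bafna, Srinivasan and Sudan [BSS] raised the question of whether these two properties are consequences of the distance. They showed that polynomials on the cube are locally testable over every field and locally decodable in fixed positive characteristic, but not locally decodable over the reals. Later work extended testing to Abelian groups, larger grids and slices [ASS, ABSSW]. It also gave decoders up to half the distance, with constantly many queries over groups of bounded exponent [ABPSS1, ABPSS2].

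These results concern polynomials, and their proofs work with coefficients. The question makes sense for any code. In this paper we answer it for all codes over finite alphabets that admit the substitutions used by the algorithms of [BSS], together with the fixing of variables.

### 1.1 Projections, Distance and Local Algorithms

A *projection* of $f:\{0,1\}^n\to\Sigma$ is obtained by replacing each variable with a constant, a variable or a negated variable. We call a family $\mathcal P$ of functions, of all arities, *closed* if it contains the projections of its members. Its *distance* $\delta(\mathcal P)$ is the infimum of the relative Hamming distances between distinct members of equal arity.

Closed families of positive distance include bounded-degree polynomials, juntas, shallow decision trees and Fourier-sparse functions. They also include the Boolean functions
$$x\longmapsto [\,P(x)\equiv 0 \bmod 6\,],\qquad \deg P\le d.$$
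This last family is nonlinear, and an algorithm that queries one of its members does not see the values of $P$.

Strong general theorems are known under a larger symmetry. Kaufman and Sudan [KS] showed that locally characterized linear codes with affine invariance are testable. Using higher-order Fourier analysis, testability was extended to locally characterized affine-invariant properties [BFHHL] and to subspace-hereditary linear-invariant properties [TZ]. Neither result needs distance. Bhattacharyya and Gopi [BG] used the same tools to bound the size of affine-invariant locally correctable codes. Without affine invariance, implicit learning handles many classes whose members are close to juntas [DLM+]. None of these methods applies to a general closed family.

### 1.2 Main Results

Our first result (Theorem 3.1) classifies the closed families of positive distance over a finite alphabet. They are exactly the finite unions of *polynomial families*, each obtained by feeding literals and bounded-degree polynomials modulo an integer into a fixed function. The distance is always $2^{-d}$ for an integer $d$, and polynomials of degree $d$ suffice. So the distance lemma explains every closed code.

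The theorem needs only a weak hypothesis. For Boolean functions it is enough that, for some $k$, the family contains neither $\mathrm{AND}_k$ nor $\mathrm{OR}_k$. It has long been known that bounded-degree modular computation cannot express large ANDs [BST, BBR]. Corollary 3.2 is a converse.

Our second result (Theorem 3.3) says that every closed family of positive distance is defined by finitely many forbidden projections. This is an analogue of the tensor restriction theorem of Blatter, Draisma and Rupniewski [BDR], which starts from tensors over a finite field and allows all linear maps. For a related order on Boolean functions, Couceiro and Pouzet [CP] treated classes with boundedly many essential variables, and classes of linear functions.

Our final positive results (Theorems 3.4 and 3.5) say that every such family is locally decodable and locally testable. Hence the separation between testing and decoding found in [BSS] cannot occur for a closed code over a fixed finite alphabet. The finiteness is needed for testing too (Theorem 3.7).

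The results are qualitative. The decoder has Ramsey-type query complexity, and the constants of the tester come from a compactness argument. We do not recover the explicit bounds of [BSS] for polynomials, nor their tester over infinite fields.

### 1.3 Overview of proofs

**Classification.** Distance $2^{-d}$ is equivalent to a uniqueness property: no two members in $d+1$ variables differ at exactly one point. This is the uniqueness axiom of a nilspace [AS], and as in that theory we remove one Abelian group at a time. Nilspace theory also assumes that partial cubes can be completed. That is false for juntas, and we do not assume it.

Instead we pass to a limit of a sequence of members and look for *gadgets*. A gadget is a substitution in $d$ variables whose only effect is to permute the alphabet when all $d$ variables equal $1$. The permutations that have an inexhaustible supply of gadgets form an Abelian group $G$. The key step is that, after a shift by finitely many variables, dividing by $G$ lowers $d$ by one. Shifting to lower a degree is an idea from Draisma's work on polynomial functors [Dra]. Induction describes the quotient, and the gadgets supply arbitrary $G$-valued polynomials on top of it.

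**Local decoding.** We use the balanced queries of [BSS]. Their computation with binomial coefficients is replaced by a recurrence lemma, proved by a Ramsey argument of the kind used in [BST, BBR]. The error reduction of [ABPSS1] then reaches half the distance.

**Local testing.** We use the test of [BSS], which repeatedly identifies random pairs of variables, and the inductive scheme of [BKSSZ]. That scheme must glue codewords given on many hyperplanes into one codeword. The earlier proofs do this by comparing coefficients. We do it with the finite unions theorem and our theorem on forbidden projections.

**Organization.** Section 2 contains the preliminaries and Section 3 the formal statements. Section 4 proves the classification. Sections 5, 6 and 7 give the decoder, the tester and the tolerant tester. Section 8 treats infinite alphabets.

## 2 Preliminaries

### 2.1 Basic notation

The alphabet $\Sigma$ is finite unless stated otherwise. We identify points of $\{0,1\}^I$ with subsets of $I$, write $|x|$ for the weight of $x$, and write $\mathbf 1$ for the all-ones point.

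A *literal* in variables $y_1,\dots,y_m$ is one of $0,1,y_a,1-y_a$. A *substitution* is a map $c:\{0,1\}^m\to\{0,1\}^I$ all of whose coordinates are literals. Its *support* is the set of coordinates that are not identically $0$. The projections of $f$ are the functions $f\circ c$. For any two points $Y_0,Y_1$, the map $e\mapsto Y_e$ is a substitution. So is a union of substitutions with disjoint supports.

Families are nonempty, and $\mathcal P_n$ denotes the members of arity $n$. We write $\delta(f,g)=\Pr_x[f(x)\ne g(x)]$, and $\delta(f,\mathcal P)$ for the distance to the nearest member of the same arity. If no two members have equal arity, we set $\delta(\mathcal P)=1$.

A *point function* takes one value at a single point and a different value at all other points.

**Definition 2.1.** Fix integers $z,r\ge0$ and $M,d_1,\dots,d_r\ge1$, and a map $\Gamma:\{0,1\}^z\times\mathbb Z_M^r\to\Sigma$. The corresponding *polynomial family* consists of all functions
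$$\Gamma(\ell_1,\dots,\ell_z,P_1,\dots,P_r),$$
in any number of variables, where the $\ell_i$ are literals and $P_i$ is a polynomial over $\mathbb Z_M$ of degree at most $d_i$. Its *degree* is $\max_i d_i$, or $0$ if $r=0$.

Polynomial families are closed.

### 2.2 Local testers and decoders

A *$(\rho,q)$-local decoder* for $\mathcal P$, also called a local corrector, receives a point $x$ and oracle access to $f$. It makes at most $q$ queries. If $\delta(f,p)\le\rho$ for some $p\in\mathcal P$, it outputs $p(x)$ with probability at least $3/4$.

An *$(\varepsilon,q)$-local tester* makes at most $q$ queries. With probability at least $3/4$, it accepts when $f\in\mathcal P$ and rejects when $\delta(f,\mathcal P)\ge\varepsilon$. A *$(\delta_1,\delta_2,q)$-tolerant tester* must accept when $\delta(f,\mathcal P)\le\delta_1$ and reject when $\delta(f,\mathcal P)\ge\delta_2$, with the same probability.

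All the algorithms we construct are non-adaptive.

### 2.3 Order and distance

**Definition 2.2.** A closed family has *order at most $d$* if no two members of $\mathcal P_{d+1}$ differ at exactly one point.

We write $\mathcal P^s$ for the family of functions to $\Sigma^s$ whose coordinates all lie in $\mathcal P$. If $\mathcal P$ has order at most $d$, then so does $\mathcal P^s$.

**Lemma 2.3.** Let $\mathcal P$ have order at most $d$, and let $f,g\in\mathcal P_n$.

1. If $f$ and $g$ agree at all points of weight at most $d$, then $f=g$.
2. If $f\ne g$, then $\delta(f,g)\ge2^{-d}$.

*Proof.* For part 1, suppose they differ, and let $X$ be a minimal set at which they do. Then $|X|\ge d+1$. On a $(d+1)$-dimensional face with top vertex $X$ they differ at exactly one point, a contradiction.

For part 2, we show that a nonempty $E\subseteq\{0,1\}^n$ of density less than $2^{-d}$ meets some $(d+1)$-dimensional face in exactly one point. We use induction on $n$, for all $d\ge-1$. The case $d=-1$ is trivial.

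If $d\ge0$, then $n\ge1$, and we split $E$ by the last coordinate. If both halves are nonempty, apply induction to the sparser one. Otherwise the nonempty half has density less than $2^{-(d-1)}$ in its facet. Induction gives a $d$-dimensional face there, which we extend in the last direction. ∎

We use Ramsey's theorem and the following finite unions theorem of Folkman, Rado and Sanders (see [GRS]).

**Theorem 2.4.** For all $k,s$ there is an $N$ with the following property. Every $s$-coloring of the nonempty subsets of $[N]$ admits disjoint nonempty sets $B_1,\dots,B_k$ all of whose nonempty unions have the same color.

**Lemma 2.5.** For a closed family $\mathcal P$, the following are equivalent: $\delta(\mathcal P)>0$; $\mathcal P$ has finite order; for some $k\ge1$, $\mathcal P$ contains no point function of arity $k$. If $d$ is the least bound on the order, then $\delta(\mathcal P)=2^{-d}$.

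*Proof.* Two functions in $d+1$ variables that differ at one point have distance $2^{-d-1}$. With Lemma 2.3, this gives the first equivalence and the value of $\delta(\mathcal P)$.

A point function differs at one point from a constant projection of itself. So a family of order at most $d$ has no point function of arity $d+1$.

Conversely, suppose there is no point function of arity $k$, and take $N$ from Theorem 2.4 with $s=|\Sigma|$. Suppose $f,g\in\mathcal P_N$ differ at exactly one point. After negating variables, that point is $\emptyset$. Choose $B_1,\dots,B_k$ for the coloring $f$. On the unions of these sets, $f$ and $g$ equal the same constant away from $\emptyset$. They differ at $\emptyset$, so one of them projects to a point function of arity $k$. This is a contradiction. ∎

### 2.4 Recurrence

Let $L(d,s)=(s^{d+1})!$.

**Lemma 2.6.** Let $\mathcal P$ have order at most $d$, and let $L=L(d,|\Sigma|)$. Let $a_0,\dots,a_{L+d}\in\Sigma$. Suppose that for every $0\le n<L$, the function $t\mapsto a_{n+|t|}$ on $\{0,1\}^{d+1}$ lies in $\mathcal P$. Then $a_L=a_0$.

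*Proof.* Put $w_n=(a_n,\dots,a_{n+d})$ for $0\le n\le L$. For $n,n'<L$, we have $w_n=w_{n'}$ if and only if $w_{n+1}=w_{n'+1}$. Indeed, either equality says that the two corresponding functions differ at no more than one point, and hence are equal.

By pigeonhole and this equivalence, $w_0=w_p$ for some $1\le p\le|\Sigma|^{d+1}$. The sequence $w_n$ then has period $p$, which divides $L$. ∎

**Lemma 2.7 (Recurrence).** There is an $R=R(d,|\Sigma|)$ with the following property. If $\mathcal P$ has order at most $d$ and $f\in\mathcal P_n$ with $n\ge R$, then $f(H)=f(\emptyset)$ for some set $H$ of size exactly $L(d,|\Sigma|)$.

*Proof.* By Ramsey's theorem, there is a set $W$ of $L+d$ variables such that $f(H)$ depends only on $|H|$ for $H\subseteq W$. Apply Lemma 2.6. ∎

### 2.5 Sampling

**Lemma 2.8.** Let $b:[n]\to[K]$ be a random labeling, and let $a\in\{0,1\}^n$ be uniform and independent of $b$. Put $c(y)_i=a_i\oplus y_{b(i)}$. Suppose that for every nonempty $S\subseteq[n]$,
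$$\pi_S:=\Pr[\text{every label occurs an even number of times on }S]\le\lambda .$$
If $E\subseteq\{0,1\}^n$ has density $\varepsilon$, then $\xi=\Pr_y[c(y)\in E]$ has mean $\varepsilon$ and variance at most $\lambda\varepsilon$.

*Proof.* Each $c(y)$ is uniform, which gives the mean. Expanding the indicator of $E$ in Fourier characters gives
$$\mathbf E[\xi^2]=\sum_S\widehat{1_E}(S)^2\,\pi_S\le\varepsilon^2+\lambda\varepsilon. \qquad ∎$$

For independent uniform labels we may take $\lambda=1/K$. To see this, fix $i\in S$. Given all the other labels, at most one label for $i$ makes every count even.

## 3 Results

**Theorem 3.1 (Classification).** For a closed family $\mathcal P$ over a finite alphabet, the following are equivalent.

- (a) $\delta(\mathcal P)>0$.
- (b) For some $k\ge1$, $\mathcal P$ contains no point function of arity $k$.
- (c) $\mathcal P$ is a finite union of polynomial families.
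- (d) $\mathcal P$ has a $(\rho,q)$-local decoder, with $\rho>0$ and $q$ independent of the arity.

When these hold, $\delta(\mathcal P)=2^{-d}$ for an integer $d\ge0$, and the families in (c) can be chosen of degree at most $d$.

Up to negating variables, the Boolean point functions are AND and OR. Applying the theorem to the family of all functions that avoid them gives the following.

**Corollary 3.2.** For every $k\ge1$ there are $d,r,M$ with the following property. Every Boolean function that has neither $\mathrm{AND}_k$ nor $\mathrm{OR}_k$ as a projection is a function of $r$ polynomials of degree at most $d$ over $\mathbb Z_M$.

In the next four statements, $\mathcal P$ is a closed family over a finite alphabet with $\delta(\mathcal P)=2^{-d}$.

**Theorem 3.3 (Finitely many forbidden projections).** There is a $k$ such that a function lies in $\mathcal P$ if and only if all its projections of arity $k$ do. Moreover, every infinite sequence $f_1,f_2,\dots$ in $\mathcal P$ has indices $i<j$ such that $f_i$ is a projection of $f_j$.

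**Theorem 3.4 (Local decoding).** For every $\gamma>0$, $\mathcal P$ has a $(2^{-d-1}-\gamma,\,q)$-local decoder, where $q$ depends only on $|\Sigma|$, $d$ and $\gamma$.

**Theorem 3.5 (Local testing).** There are constants $K$ and $\kappa>0$, depending on $\mathcal P$, and a test with at most $2^K$ queries, with the following guarantee. The test always accepts members of $\mathcal P$, and it rejects every $f$ with probability at least $\kappa\,\delta(f,\mathcal P)$. By repetition, $\mathcal P$ is testable with one-sided error and $O_{\mathcal P}(1/\varepsilon)$ queries.

**Corollary 3.6 (Tolerant testing).** If $0\le\delta_1<2^{-d-1}$ and $\delta_2>\delta_1$, then $\mathcal P$ has a $(\delta_1,\delta_2,q)$-tolerant tester with $q$ independent of the arity.

The constants in Theorem 3.5 must depend on more than $|\Sigma|$ and $d$. Affine functions over $\mathbb F_2$ with at most $r$ relevant variables have distance $1/2$, and testing them takes $\Omega(r)$ queries [BBM].

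Over an infinite alphabet, decodability fails for real affine functions [BSS]. Testability can fail as well.

**Theorem 3.7.** Over a countable alphabet there is a closed family of distance $1/2$ for which every $(1/2,q)$-local tester on $n$ variables, even an adaptive one, has $q\ge n$.

## 4 The structure of closed codes

Fix a nonprincipal ultrafilter on $\mathbb N$. A statement holds for *most* $j$ if the set of such $j$ lies in the ultrafilter.

Let $f_j:\{0,1\}^{I_j}\to\Sigma$ be a sequence of functions. Adding a dummy variable if needed, assume that each $I_j$ is nonempty, and let $I$ be the ultraproduct of the sets $I_j$. A finite set $X\subseteq I$ is represented by sets $X_j\subseteq I_j$. Define $F(X)$ to be the value that $f_j(X_j)$ takes for most $j$. We call $F$ the *limit* of the sequence. It is defined on finite subsets of $I$, and it is unaffected by changes that leave most $f_j$ alone.

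Substitutions into $I$ are required to have finite support. Let $\langle F\rangle$ be the closed family of all functions $F\circ c$. Each of its members is a projection of $f_j$ for most $j$.

The main result of this section is the following.

**Proposition 4.1.** Suppose all the $f_j$ lie in a closed family $\mathcal P$ of order at most $d$. Then there is a polynomial family $\mathcal C\subseteq\langle F\rangle$, of degree at most $d$, that contains $f_j$ for most $j$.

We first derive the two structural theorems.

*Proof of Theorem 3.1.* Lemma 2.5 gives the equivalence of (a) and (b), and the value of the distance. Theorem 3.4, proved independently in Section 5, shows that (a) implies (d). Under (d), two distinct members cannot be within distance $\rho$, so (a) holds.

Assume (a), and let $d$ be the order. There are only countably many polynomial families. List those of degree at most $d$ that are contained in $\mathcal P$ as $\mathcal C_1,\mathcal C_2,\dots$, allowing repetitions. If (c) fails for these families, choose
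$$f_j\in\mathcal P\setminus(\mathcal C_1\cup\dots\cup\mathcal C_j).$$
Since $\langle F\rangle\subseteq\mathcal P$, Proposition 4.1 gives one $\mathcal C_i$ containing infinitely many $f_j$. This is a contradiction.

Finally, assume (c), and consider one of the polynomial families. Put $D=\max(1,d_1,\dots,d_r)$. The tuples $(\ell_1,\dots,\ell_z,P_1,\dots,P_r)$ form a closed family of order at most $D$, because a polynomial of degree at most $D$ has zero alternating sum on $\{0,1\}^{D+1}$. By Lemma 2.7 and closure under negation, a tuple in sufficiently many variables takes each of its values at least twice. The same is true after applying $\Gamma$. So the polynomial family has no point functions of large arity, and (b) follows. ∎

*Proof of Theorem 3.3.* Let $\mathcal P^{(k)}$ be the closed family of functions whose projections of arity $k$ all lie in $\mathcal P$. Their projections of smaller arity then lie in $\mathcal P$ too.

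Suppose that for each $j\ge d+1$ there is an $f_j\in\mathcal P^{(j)}\setminus\mathcal P$. These functions all lie in $\mathcal P^{(d+1)}$, which has order at most $d$. Each member of $\langle F\rangle$ is a projection of $f_j$ for arbitrarily large $j$, so $\langle F\rangle\subseteq\mathcal P$. Proposition 4.1 now puts most $f_j$ in $\mathcal P$, a contradiction.

For the second assertion, Proposition 4.1 puts some $f_i$ in $\langle F\rangle$. It is then a projection of $f_j$ for some $j>i$. ∎

The rest of the section proves Proposition 4.1, under its hypotheses.

### 4.1 Limits and shifts

**Lemma 4.2.** Fix $m$. For most $j$, every projection of $f_j$ of arity $m$ lies in $\langle F\rangle$.

*Proof.* Let $f\in\mathcal P$. Represent a projection of arity $m$ as $f\circ c$, with $c$ of smallest support. For subsets $H$ of the support, the function
$$H\longmapsto\big(f(c(y)\setminus H)\big)_{y\in\{0,1\}^m}$$
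lies in $\mathcal P^{2^m}$. If the support had at least $R(d,|\Sigma|^{2^m})$ elements, Lemma 2.7 would let us set a nonempty part of it to $0$. So the support has bounded size.

Now suppose that $g$ has arity $m$ and is a projection of most $f_j$. Choose substitutions of bounded support representing it. For most $j$ they use the same list of nonzero literals. They therefore define a substitution into $I$, and $g\in\langle F\rangle$. There are only finitely many functions of arity $m$, so the lemma follows. ∎

Taking $m=0$, we may assume that $\Sigma$ is the image of $F$.

For a finite set $Z\subseteq I$, define the *shift*
$$F^Z(X)=\big(F(Y\cup X)\big)_{Y\subseteq Z},\qquad X\subseteq I\setminus Z\ \text{ finite}.$$
It is the limit of the analogous shifts $f_j^{Z_j}$. These lie in $\mathcal P^{2^{|Z|}}$, which has order at most $d$.

### 4.2 The gadget group

Assume $d\ge1$. Choose a finite set $Z_0$ such that every letter is the value of $F$ on some subset of $Z_0$.

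Let $Z\supseteq Z_0$ be finite and let $\tau:\Sigma\to\Sigma$. A *$\tau$-gadget over $Z$* is a substitution $c$ in $d$ variables, with support disjoint from $Z$, such that for all $Y\subseteq Z$,
$$F(Y\cup c(t))=F(Y)\quad\text{for all } t\ne\mathbf 1,\tag{1}$$
and
$$F(Y\cup c(\mathbf 1))=\tau F(Y).$$

Condition (1) alone makes $c$ a $\tau$-gadget for some $\tau$. To see this, suppose $F(Y_0)=F(Y_1)$. The two functions of $(t,e)\in\{0,1\}^{d+1}$ given by $F(Y_e\cup c(t))$ and $F(Y_0\cup c(t))$ agree except possibly at $(\mathbf 1,1)$. Hence they agree there too. So $F(Y\cup c(\mathbf 1))$ depends only on $F(Y)$.

The finite set of maps $\tau$ having a gadget over $Z$ can only shrink as $Z$ grows. Enlarge $Z_0$ so that this set is the same for every finite $Z\supseteq Z_0$, and call it $G$. We let $G$ act on tuples of letters coordinatewise.

**Lemma 4.3.**

1. Let $Z$ be finite, possibly empty. Let $g\in\langle F^Z\rangle$ and $\tau\in G$, and let $\mu$ be a product of at most $d$ literals. Then $y\mapsto\tau^{\mu(y)}g(y)$ lies in $\langle F^Z\rangle$.
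2. $G$ is an Abelian group of permutations of $\Sigma$.

*Proof.* For part 1, write $g=F^Z\circ c$. Write $\mu=\ell_1\cdots\ell_d$, padding with the literal $1$. Take a $\tau$-gadget $c'$ over $Z\cup Z_0\cup\operatorname{supp}c$. The substitution
$$y\longmapsto c(y)\cup c'(\ell_1(y),\dots,\ell_d(y))$$
gives the desired function.

For part 2, the zero substitution is a gadget for the identity. If $c$ is a $\tau$-gadget over $Z_0$ and $c'$ is a $\sigma$-gadget over $Z_0\cup\operatorname{supp}c$, their union is a $\sigma\tau$-gadget over $Z_0$. So $G$ is closed under composition.

Fix $a\in\Sigma$. By part 1, both
$$\sigma^e\tau^{t_1\cdots t_d}a\qquad\text{and}\qquad\tau^{t_1\cdots t_d}\sigma^ea$$
lie in $\mathcal P_{d+1}$. They agree except possibly at the all-ones point, so $\sigma\tau a=\tau\sigma a$.

Part 1 also puts $t\mapsto\tau^{|t|}a$ in $\mathcal P$, in every arity. Lemma 2.6 then gives $\tau^La=a$, with $L=L(d,|\Sigma|)$. Thus $\tau$ has an inverse in $G$. ∎

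A *$G$-polynomial* is a function of the form
$$\theta(y)=\prod_{|S|\le d}\tau_S^{\,\prod_{i\in S}y_i},\qquad\tau_S\in G.$$
By Lemma 4.3, each family $\langle F^Z\rangle$ is closed under multiplication by $G$-polynomials. By Möbius inversion, a $G$-polynomial can be given arbitrary values at the points of weight at most $d$.

### 4.3 Lowering the order

A bar denotes passage to $G$-orbits.

**Lemma 4.4.** There is a finite $Z\supseteq Z_0$ such that $\langle\overline{F^Z}\rangle$ has order at most $d-1$.

*Proof.* Suppose not. Then for every finite $Z\supseteq Z_0$ there are substitutions $c,c'$ in $d$ variables, supported outside $Z$, such that $\overline{F^Z}\circ c$ and $\overline{F^Z}\circ c'$ differ at exactly one point. Negating variables, we take that point to be $\mathbf 1$. Every function $\{0,1\}^d\to G$ is a $G$-polynomial. So by changing $c'$ we can arrange that
$$F^Z(c(t))=F^Z(c'(t))\ \text{ for } t\ne\mathbf 1,\qquad\overline{F^Z(c(\mathbf 1))}\ne\overline{F^Z(c'(\mathbf 1))}.\tag{2}$$

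Put $Z_1=Z_0$. Inductively choose $c_s,c'_s$ satisfying (2) for $Z_s$, and let $Z_{s+1}$ be the union of $Z_s$ and their supports. For a finite set $H$ of indices, put $c'_H(t)=\bigcup_{s\in H}c'_s(t)$.

Each coordinate of
$$H\longmapsto\big(F(Y\cup c'_H(t))\big)_{Y\subseteq Z_0,\ t\in\{0,1\}^d},$$
restricted to subsets of a finite index set, is a projection of $F$. By Lemma 2.7 there is a nonempty $H$ such that
$$F(Y\cup c'_H(t))=F(Y)\qquad\text{for all }Y\subseteq Z_0\text{ and all }t.\tag{3}$$

Let $s=\max H$, and consider the substitution $c^*(t)=c'_{H\setminus\{s\}}(t)\cup c_s(t)$. The set $Y\cup c'_{H\setminus\{s\}}(t)$ lies in $Z_s$. So (2) and (3) show that $c^*$ satisfies (1) over $Z_0$. It is therefore a $\tau$-gadget for some $\tau\in G$.

Put $A=c'_{H\setminus\{s\}}(\mathbf 1)$. The gadget property and (3) give
$$F(A\cup c_s(\mathbf 1))=\tau F(\emptyset)=\tau F(A\cup c'_s(\mathbf 1)).\tag{4}$$

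Now take any $Y\subseteq Z_s$, and put $Y_0=A$ and $Y_1=Y$. The functions
$$F(Y_e\cup c_s(t))\qquad\text{and}\qquad\tau^{t_1\cdots t_d}F(Y_e\cup c'_s(t))$$
both lie in $\mathcal P_{d+1}$. They agree for $t\ne\mathbf 1$ by (2), and at $(\mathbf 1,0)$ by (4). Hence they agree at $(\mathbf 1,1)$.

As $Y$ was arbitrary, $F^{Z_s}(c_s(\mathbf 1))=\tau F^{Z_s}(c'_s(\mathbf 1))$. This contradicts (2). ∎

### 4.4 Proof of Proposition 4.1

We use induction on $d$, for all finite alphabets at once. If $d=0$, every member of $\mathcal P$ is constant by Lemma 2.3. We take $\mathcal C$ to consist of the constant $F(\emptyset)$ in every arity.

Let $d\ge1$, and take $Z$ from Lemma 4.4. Write $F'=F^Z$ and $f'_j=f_j^{Z_j}$. Let $\mathcal P'=\mathcal P^{2^{|Z|}}$, and let $\Sigma'$ be its alphabet.

Consider the closed family of all functions whose projections of arity $d$ lie in $\langle\overline{F'}\rangle$. It has order at most $d-1$. By Lemma 4.2 applied to the $f'_j$, it contains $\overline{f'_j}$ for most $j$. Induction gives a polynomial family
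$$\overline{\mathcal C}\subseteq\langle\overline{F'}\rangle$$
containing most $\overline{f'_j}$. Let its data be $z,r,M,d_1,\dots,d_r$ and $\overline\Gamma$, with every $d_i\le d-1$.

**Claim 4.5.** There are a multiple $M'$ of $M$ and a map $\Gamma_0:\{0,1\}^z\times\mathbb Z_{M'}^r\to\Sigma'$ with the following properties. The orbit of $\Gamma_0(u,\nu)$ is $\overline\Gamma(u,\nu\bmod M)$. The polynomial family of $\Gamma_0$, with the same degrees $d_i$, is contained in $\langle F'\rangle$.

*Proof.* Fix a representative of each orbit in $\Sigma'$. For $N\ge1$, take variables $u_1,\dots,u_z$. For each $i\in[r]$, take $N$ further disjoint blocks of $d_i$ variables, called blocks of type $i$. Let $\nu_i(x)$ count the blocks of type $i$ contained in $x$.

The function $\overline\Gamma(u,\nu\bmod M)$ belongs to $\overline{\mathcal C}$, so it has a lift in $\langle F'\rangle$. Multiplying by a $G$-polynomial, we obtain a lift $g_N\in\langle F'\rangle$ that takes the chosen representative at every point of weight at most $d$.

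We show that $g_N(x)$ depends only on $u(x)$ and $\nu(x)$, and not on $N$. Let $B$ be the union of the blocks not contained in $x$. On subsets $X$ of $x$, the functions $g_N(X)$ and $g_N(X\setminus B)$ lie in $\mathcal P'$. They agree when $|X|\le d$, since removing $B$ changes neither $u(X)$ nor $\nu(X)$. By Lemma 2.3, $g_N(x)=g_N(x\setminus B)$.

It remains to compare points $x,x'$, in the cubes for $N$ and $N'$, that have the same $u$ and $\nu$ and meet only blocks they contain. There is a bijection $x\to x'$ that fixes the $u$-variables and preserves blocks and their types. Under it, the restrictions of $g_N$ and $g_{N'}$ agree on sets of size at most $d$. Lemma 2.3 gives $g_N(x)=g_{N'}(x')$.

Thus $g_N=\Gamma_0(u,\nu)$ for a single map $\Gamma_0:\{0,1\}^z\times\mathbb Z_{\ge0}^r\to\Sigma'$.

Let $Q_i$ be polynomials with nonnegative integer coefficients and degrees at most $d_i$, and let $\ell$ be a tuple of literals. Then $\Gamma_0(\ell,Q)$ is a projection of $g_N$ for large $N$. Indeed, use one block for each monomial, counted with multiplicity. Pad short monomials with $1$, and set unused blocks to $0$.

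In particular, $t\mapsto\Gamma_0(u,\nu+|t|e_i)$ lies in $\mathcal P'$ for all $u,\nu,i$, where $e_i$ is the $i$th unit vector. By Lemma 2.6, $\Gamma_0$ has period $L=L(d,|\Sigma'|)$ in each $\nu_i$. Take $M'=ML$. Every polynomial modulo $M'$ has a representative with nonnegative coefficients, so the claim follows. ∎

By Claim 4.5 and Lemma 4.3, every function
$$\theta\cdot\Gamma_0(\ell,Q)\tag{5}$$
lies in $\langle F'\rangle$. Here $\theta$ is a $G$-polynomial, $\ell$ is a tuple of literals, and $\deg Q_i\le d_i$.

Conversely, for most $j$ we have $\overline{f'_j}=\overline\Gamma(\ell,P)$. Lift the coefficients of $P$ to $\mathbb Z_{M'}$. At every point, $f'_j$ and $\Gamma_0(\ell,P)$ lie in the same orbit. Choose $\theta$ so that $\theta\cdot\Gamma_0(\ell,P)$ agrees with $f'_j$ at all points of weight at most $d$. Both functions lie in $\mathcal P'$, so they are equal. Thus $f'_j$ has the form (5).

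The coordinates of a letter of $\Sigma'$ are indexed by the subsets of $Z$. Let $\mathcal C$ consist of all functions
$$y\longmapsto\big[\theta(y)\cdot\Gamma_0(\ell(y),Q(y))\big]_{\ell'(y)},$$
where $\ell'$ is a tuple of $|Z|$ literals selecting a coordinate.

The group $G$ is a quotient of a power of $\mathbb Z_{M'|G|}$. Hence $\mathcal C$ is a polynomial family with modulus $M'|G|$ and degree at most $d$. It contains $f_j$ for most $j$, by taking $\ell'$ to be the variables of $Z_j$. Finally, if (5) equals $F'\circ c$, then the displayed function is $y\mapsto F(c(y)\cup\ell'(y))$. So $\mathcal C\subseteq\langle F\rangle$. ∎

## 5 A local decoder

In this section and the next, $\mathcal P$ has order at most $d$, and $\Delta=2^{-d}$. Let $m$ be a multiple of $L(d,|\Sigma|^2)$ with $m\ge R(d,|\Sigma|^2)$.

**Lemma 5.1.** If $g,g'\in\mathcal P_{2m}$ agree at all points of weight $m$, then $g(\emptyset)=g'(\emptyset)$.

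*Proof.* Start with $X=\emptyset$. While $|X|<m$, apply Lemma 2.7 to the pair $(g,g')$ restricted to supersets of $X$. There are at least $m$ free variables. So we can add exactly $L(d,|\Sigma|^2)$ elements to $X$ without changing the value of the pair. We reach a point of weight $m$, where the two values agree. ∎

Put $q_0=\binom{2m}{m}$ and $K=\lceil4q_0/\gamma^2\rceil$.

**Subroutine $A^f(a)$.**

- Choose $b:[n]\to[K]$ uniformly, and put $c(y)_i=a_i\oplus y_{b(i)}$.
- Read $f\circ c$ and find a nearest member of $\mathcal P_K$. Output its value at $\emptyset$.

**Decoder $D^f(x)$.**

- Choose $h:[n]\to[2m]$ uniformly, and put $x(y)_i=x_i\oplus y_{h(i)}$.
- Run $A^f(x(y))$ for every $y\in\{0,1\}^{2m}$ of weight $m$.
- Find a $g\in\mathcal P_{2m}$ agreeing with these answers and output $g(\emptyset)$. If there is none, output an arbitrary letter.

*Proof of Theorem 3.4.* The decoder makes at most $q_02^K$ queries. Suppose $\delta(f,p)\le\Delta/2-\gamma$ with $p\in\mathcal P$.

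Let $a$ be uniform. By Lemma 2.8 and Chebyshev's inequality,
$$\Pr[\delta(f\circ c,\,p\circ c)\ge\Delta/2]\le\frac1{K\gamma^2}\le\frac1{4q_0}.$$
Outside this event, $p\circ c$ is the unique nearest member, and $A^f(a)=p(a)$.

For any fixed $x$ and any $y$ of weight $m$, the point $x(y)$ is uniform. So with probability at least $3/4$, all $q_0$ calls return the values of $p$. The function $y\mapsto p(x(y))$ is then a valid choice of $g$. By Lemma 5.1, every valid choice gives the output $p(x)$. ∎

## 6 A local tester

We analyze the following test from [BSS].

**Test $T_K(f)$.**

- While more than $K$ variables remain, choose a uniformly random ordered pair $(i,j)$ of distinct remaining variables and a uniform bit $\beta$. Substitute $x_j=x_i\oplus\beta$.
- Read the resulting function, and accept if and only if it lies in $\mathcal P$.

The test makes at most $2^K$ queries and always accepts members of $\mathcal P$.

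**Parameters.** Put $\varepsilon_1=\Delta/4$. Choose $J$ large enough for Lemma 6.3 below and so that $2^{-J}\le\varepsilon_1/2$. Put $\varepsilon_0=\varepsilon_1/(2J)$, and choose $K\ge\max(8J^2,\,32/\Delta^2)$.

The analysis rests on two lemmas.

**Lemma 6.1 (Small distances).** If $\delta(f,\mathcal P)=\varepsilon\le\varepsilon_1$, then $T_K$ rejects with probability at least $\varepsilon/2$.

**Lemma 6.2 (Large distances).** If $\delta(f,\mathcal P)>\varepsilon_1$, then at most $8J^2$ choices of $(i,j,\beta)$ produce a function within distance $\varepsilon_0$ of $\mathcal P$.

*Proof of Theorem 3.5.* By Lemma 6.1, it is enough to treat $\delta(f,\mathcal P)>\varepsilon_1$.

Call a step *bad* if it takes the distance from above $\varepsilon_1$ to at most $\varepsilon_0$. With $r$ variables there are $2r(r-1)$ choices. So the probability of any bad step is at most
$$\sum_{r>K}\frac{8J^2}{2r(r-1)}=\frac{4J^2}{K}\le\frac12.$$

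Stop the process when the distance first becomes at most $\varepsilon_1$, or at the end if this never happens. With probability at least $1/2$, the distance at that time exceeds $\varepsilon_0$. If it exceeds $\varepsilon_1$, the process has ended and the test rejects. Otherwise the rest of the test rejects with probability at least $\varepsilon_0/2$, by Lemma 6.1. We may therefore take $\kappa=\varepsilon_0/4$. ∎

### 6.1 Proof of Lemma 6.1

If $f$ has at most $K$ variables, the test reads it entirely. Assume it has more.

As in [BSS], we describe the substitutions in reverse. Order the variables uniformly at random. Give the first $K$ variables, called roots, the labels $1,\dots,K$. Each later variable copies the label of a uniformly chosen earlier one. Call this labeling $b$.

Negating the $K$ final variables at random does not affect acceptance. After doing so, the test reads $f\circ c$, where $c(y)_i=a_i\oplus y_{b(i)}$ and $a$ is uniform and independent of $b$.

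The labels of the non-roots follow a Pólya urn started with one ball of each of $K$ colors. By the standard description of this urn, they can be sampled as follows. Choose a probability vector $w$ uniformly from the simplex, and then draw the labels independently from $w$. We have $\mathbf E\sum_kw_k^2=2/(K+1)$.

Fix a nonempty set $S$ of variables, and condition on the order. If $S$ consists of roots, some label occurs exactly once on $S$. Otherwise choose a non-root $i\in S$. Given $w$ and the other labels, at most one label for $i$ makes all counts even. So Lemma 2.8 applies, because
$$\pi_S\le\mathbf E\max_kw_k\le\sqrt{\frac2{K+1}}\le\frac\Delta4.$$

Let $p\in\mathcal P$ be nearest to $f$, and put $\xi=\delta(f\circ c,\,p\circ c)$. Then
$$\mathbf E\,\xi=\varepsilon,\qquad\mathbf E\,\xi^2\le\varepsilon(\varepsilon+\Delta/4)\le\varepsilon\Delta/2.$$
The test rejects whenever $0<\xi<\Delta$. The indicator of this event is at least $\xi-\xi^2/\Delta$, whose expectation is at least $\varepsilon/2$. ∎

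### 6.2 Proof of Lemma 6.2

Consider hyperplanes
$$H_h=\{x:x_{u_h}=x_{v_h}\},\qquad h\in[J],\tag{6}$$
where the $u_h$ are distinct and no $u_h$ equals any $v_{h'}$. We identify $H_h$ with a cube by omitting the coordinate $u_h$. Put $U=\bigcup_hH_h$.

**Lemma 6.3 (Gluing).** The following holds for all sufficiently large $J$, depending only on $\mathcal P$. Every function $\phi:U\to\Sigma$ whose restriction to each $H_h$ lies in $\mathcal P$ extends to a member of $\mathcal P$.

We prove Lemma 6.2 from this first. Suppose more than $8J^2$ choices produce a function within $\varepsilon_0$ of $\mathcal P$. Their unordered pairs $\{i,j\}$ form a graph with more than $2J^2$ edges. Such a graph contains a matching or a star with $J$ edges. After negating some variables, these edges give hyperplanes as in (6). On each $H_h$, the function $f$ is within $\varepsilon_0$ of a member $p_h$ of $\mathcal P$.

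The intersection of two of the hyperplanes is half of each. On it, $p_h$ and $p_{h'}$ restrict to members of $\mathcal P$ at distance at most $4\varepsilon_0<\Delta$. So they agree there, and the $p_h$ define a function $\phi$ on $U$.

Let $g\in\mathcal P$ extend $\phi$. The complement of $U$ has density $2^{-J}$, so
$$\delta(f,g)\le2^{-J}+J\varepsilon_0/2\le\varepsilon_1.$$
This contradicts the hypothesis of Lemma 6.2. ∎

### 6.3 Proof of Lemma 6.3

For a point $x$ and a set $T\subseteq[J]$, let $x^T$ be obtained by replacing $x_{u_h}$ with $x_{v_h}$ for every $h\in T$. Then $x^T\in H_h$ whenever $h\in T$. For nonempty $T$, put
$$\psi_x(T)=\phi(x^T).$$
For fixed $x$, the map $T\mapsto x^T$ is a substitution. Hence, for any fixed nonempty $S$, the function $T\mapsto\psi_x(S\cup T)$ lies in $\mathcal P$.

We repeatedly use the following consequence of the order bound:

> $(*)$ A member of $\mathcal P_{d+1}$ that is constant away from $\emptyset$ is constant.

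**Defining the extension.** Take $N$ from Theorem 2.4 for $d+1$ sets and $|\Sigma|$ colors, and assume $J\ge N$. For each $x$, choose disjoint nonempty sets $A_1,\dots,A_{d+1}\subseteq[N]$ on whose nonempty unions $\psi_x$ is constant. Define $g(x)$ to be this constant.

If $x\in H_h$, then $x^T\in H_h$ for every $T$, including the empty set. So $T\mapsto\phi(x^T)$ lies in $\mathcal P$, and $(*)$ gives $g(x)=\phi(x)$. Thus $g$ extends $\phi$.

**Membership in $\mathcal P$.** Take $k$ from Theorem 3.3. It suffices to show that $g\circ c\in\mathcal P$ for every substitution $c$ in $k$ variables.

Color each nonempty $T\subseteq[J]\setminus[N]$ by the tuple
$$\big(\psi_{c(y)}(S\cup T)\big)_{y\in\{0,1\}^k,\ S\subseteq[N]}.$$
The number of colors depends only on $\mathcal P$. If $J$ is large enough, Theorem 2.4 gives disjoint nonempty sets $B_1,\dots,B_{d+1}\subseteq[J]\setminus[N]$ whose nonempty unions have the same color.

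Fix $x=c(y)$, with its sets $A_1,\dots,A_{d+1}$. Let $S$ be a nonempty union of the $A_i$. As $T$ ranges over unions of the $B_i$, the function $\psi_x(S\cup T)$ lies in $\mathcal P$ and is constant away from $T=\emptyset$. By $(*)$,
$$\psi_x(S\cup B_1)=\psi_x(S)=g(x).$$
Now let $S$ range over all unions of the $A_i$. The function $\psi_x(S\cup B_1)$ lies in $\mathcal P$ and equals $g(x)$ away from $S=\emptyset$. Another application of $(*)$ gives $\psi_x(B_1)=g(x)$.

We have shown that $g(c(y))=\phi(c(y)^{B_1})$ for all $y$. The map $y\mapsto c(y)^{B_1}$ is a substitution, and its image lies in $H_h$ for any $h\in B_1$. Hence $g\circ c\in\mathcal P$. ∎

## 7 Tolerant local testing

Corollary 3.6 follows by the standard combination of a tester with a decoder.

Put $\eta=(\delta_2-\delta_1)/3$. Let $T$ be a one-sided tester for distance $\eta$, with error at most $1/10$ and $q_1$ queries. Let $q_2$ random samples suffice to estimate the distance between two functions within $\eta$, with error at most $1/10$. By repetition, reduce the error of the decoder for radius $\delta_1$ to at most $1/(20(q_1+q_2))$.

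Let $f^*$ be the random function obtained by running this decoder independently at each point. We evaluate $f^*$ only where needed. Accept if $T$ accepts $f^*$ and the estimate of $\delta(f,f^*)$ is at most $\delta_1+\eta$.

Suppose $\delta(f,p)\le\delta_1$ with $p\in\mathcal P$. With probability at least $19/20$, all evaluated values of $f^*$ agree with $p$. So we accept with probability at least $17/20$.

Suppose $\delta(f,\mathcal P)\ge\delta_2$. For every outcome $f^*$, either $\delta(f^*,\mathcal P)\ge\eta$ or $\delta(f,f^*)>\delta_1+2\eta$. In both cases we reject with probability at least $9/10$. ∎

## 8 Impossibility of local testing over infinite alphabets

We prove Theorem 3.7. Let $\Sigma$ be the disjoint union of the prime fields. Let $\mathcal P$ consist of the affine functions $\{0,1\}^n\to\mathbb F_p$, for all $n$ and $p$, that vanish nowhere on the cube. This family is closed and has distance $1/2$.

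Fix $n$ and a prime $p\ge100\cdot2^n$. Consider two distributions:

- $\mathcal D_0$ is uniform over affine functions to $\mathbb F_p$. Its samples lie in $\mathcal P$ with probability at least $0.99$.
- $\mathcal D_1$ chooses a uniform $x^*\in\{0,1\}^n$, and then a uniform affine function vanishing at $x^*$. Its samples have distance at least $1/2$ from $\mathcal P$.

Fix a deterministic adaptive algorithm with at most $q$ queries, and one of its transcripts. The affine hull over $\mathbb F_p$ of the queried points has dimension at most $q-1$. It therefore contains at most $2^{q-1}$ points of the cube.

If $x^*$ lies outside this hull, then under $\mathcal D_0$ the value at $x^*$ is independent of the queried values. So the probability of the transcript under $\mathcal D_1$ is at least $1-2^{q-1-n}$ times its probability under $\mathcal D_0$. The two transcript distributions thus have total variation distance at most $2^{q-1-n}$. Averaging gives the same bound for randomized algorithms.

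A tester accepts $\mathcal D_0$ with probability at least $0.74$, and $\mathcal D_1$ with probability at most $0.25$. Hence $2^{q-1-n}\ge0.49$, which forces $q\ge n$. ∎
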